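\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\tU}{\widetilde{\mathbf{U}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\PP}[1]{(\mathrm{P}_{#1})}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Grig}{G^{\mathrm{rig}}}

\begin{document}

\title[Closed groups acting on trees]{Closed groups acting on trees and the independence properties $\PP{k}$}
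\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reid and Smith classified the closed actions on trees with Tits' independence property $\PP{}$ by means of local action diagrams. They asked for a similar classification for the properties $\PP{k}$ of Banks, Elder and Willis. We give one, for every $k$ and for trees of any cardinality, as part of a classification of all closed actions on trees.

The classifying object is a local action diagram with one more group on each edge, measuring how far the two sides of that edge are from being independent. Property $\PP{k}$ is read from the diagram by a recursion with $k-1$ steps, and for $\PP{k}$-closed actions on locally finite trees all the groups in the diagram are finite. We also give a simplicity criterion. Finally, we show that on trees of countably infinite degree a closed group with property $\PP{k}$ need not be $\PP{k}$-closed once $k\ge2$, and that the $\PP{k}$-closed groups then admit no Borel parametrisation.
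\end{abstract}

\keywords{Group actions on trees, local action diagrams, totally disconnected locally compact groups}
\subjclass[2020]{20E08, 22D05, 20B07}
\maketitle
\tableofcontents

\section{Introduction}

There are two standard ways to describe a group acting on a tree. Bass--Serre theory \cite{Serre} records whole vertex and edge stabilisers. It applies to every action, but its input is as complicated as those stabilisers. The local-to-global theory records only how a vertex stabiliser permutes the adjacent edges. It grew out of Tits' independence property $\PP{}$ \cite{Tits} and the universal groups of Burger--Mozes \cite{BM} and Smith \cite{Smith}. Its central result is the theorem of Reid and Smith \cite[Theorem~1.2]{RS}: conjugacy classes of closed actions with property $\PP{}$ correspond bijectively to isomorphism classes of \emph{local action diagrams}. Such a diagram is a connected graph carrying at each vertex a closed permutation group, whose orbits are indexed by the outgoing arcs.

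Banks, Elder and Willis \cite{BEW} placed $\PP{}=\PP{1}$ at the start of a sequence of weaker properties $\PP{k}$. They also introduced the $\PP{k}$-closed groups, which are those determined by their actions on balls of radius $k$. Reid and Smith ask whether the closed groups with property $\PP{k}$ can be classified by a modification of their diagrams \cite[Question~1]{RS}. Tornier \cite{Tornier} described the locally transitive $\PP{k}$-closed groups on regular locally finite trees that contain an edge inversion of order $2$. Hampshire, Lehner and Wood \cite{HLW} showed that inversions in $\PP{2}$-closed groups can all have large or infinite order.

The closest earlier work is that of Lehner, Lindorfer, M\"oller and Woess \cite{LLMW}. Their \emph{graphs of group actions} include both graphs of groups and local action diagrams, and each has a universal group that is unique up to conjugacy. Different graphs of group actions can give the same action on a tree. The authors show how to discard some of the surplus data, and they announce a further paper on property $\PP{k}$.

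In this article we answer the question of Reid and Smith for all $k$ and all trees. In fact we attach a canonical diagram to every closed action, and determine exactly which diagrams occur.

\begin{defn}\label{def:diagram}
A \textbf{coupled local action diagram} $\Delta$, or \textbf{diagram} for short, consists of the following.
\begin{itemize}
\item A nonempty connected graph $\Gamma$, in which a loop may be its own reverse.
\item For each arc $a$, a \textbf{coupling group} $Q_a=Q_{\ol a}$. If $a=\ol a$, also a group $\tQ_a$ containing $Q_a$ with index $2$.
\item For each arc $a$, a nonempty set $Y_a$ with a free right action of $Q_a$.
\item For each vertex $v$, a group $G(v)$ of permutations of $Y_v=\bigsqcup_{o(a)=v}Y_a$ that commutes with these right actions and whose orbits are the sets $Y_a$.
\end{itemize}
For $y\in Y_a$ we call $[y]=yQ_a$ a \textbf{block}. We write $X_a$ and $X_v$ for the sets of blocks in $Y_a$ and $Y_v$.
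\end{defn}

Adjacent vertex groups are related only through the shared group $Q_a$. Every diagram has a universal group $\U(\Delta)$, acting on a tree in which the vertices over $v$ have degree $|X_v|$. Two conditions remove the redundancy in this construction.
\begin{itemize}
\item $\Delta$ is \textbf{tight} if a certain monotone operator $\Phi$ on families of normal subgroups of the $Q_a$ has no nontrivial fixed point.
\item A \textbf{$k$-local action diagram} is a diagram in which no nontrivial element of a vertex group is supported on one block, and which has \textbf{depth at most $k$}. The latter is a condition on the $(k-1)$-th iterate of $\Phi$.
\end{itemize}
The precise statements are in Definition~\ref{def:tight}. The axioms of a $k$-local action diagram are checked within distance $k$ of each edge of $\Gamma$, and they imply tightness. Infinite vertex groups also call for a replacement for the closedness of local actions. This is provided by \textbf{completeness} and \textbf{$k$-completeness} (Definitions~\ref{def:complete} and~\ref{def:kcomplete}). Our main theorem is the following.

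\begin{thm}\label{thm:main}
Let $k\ge1$. The map $\Delta\mapsto\U(\Delta)$ gives one-to-one correspondences between isomorphism classes of diagrams and conjugacy classes of actions on trees, as follows.
\begin{enumerate}[(i)]
\item Complete tight diagrams correspond to closed actions.
\item Complete $k$-local action diagrams correspond to closed actions with property $\PP{k}$.
\item $k$-complete $k$-local action diagrams correspond to $\PP{k}$-closed actions.
\end{enumerate}
\end{thm}

No assumption is made on degrees, orbits, inversions or local compactness. Depth at most $1$ means that all coupling groups are trivial, and the case $k=1$ is the theorem of Reid and Smith. At the other extreme, if half-trees have trivial rigid stabilisers, then the diagram of the action is its graph of groups. For locally finite trees, no topological condition remains in (ii) or (iii).

\begin{cor}\label{cor:lf}
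For each $k\ge1$, conjugacy classes of $\PP{k}$-closed actions on locally finite trees correspond bijectively to isomorphism classes of $k$-local action diagrams in which every $Y_v$ is finite.
\end{cor}

In particular, conjugacy of such actions with finitely many orbits is decidable (Corollary~\ref{cor:finite}). In other cases of interest, completeness also takes a familiar form. Admissible and canonical topologies are defined in \S\ref{sec:canonical}.

\begin{thm}[See Sections~\ref{sec:criteria} and~\ref{sec:Pk}]\label{thm:criteria}
Let $\Delta$ be a tight diagram.
\begin{enumerate}[(i)]
\item If every $Q_a$ is finite, then $\Delta$ is complete if and only if each $G(v)$ is closed in $\Sym(Y_v)$.
\item If every $X_v$ is countable, then $\Delta$ is complete if and only if all $G(v)$ and $Q_a$ are Polish in the canonical topology.
\item $\U(\Delta)$ is closed with compact arc stabilisers if and only if $\Delta$ has a Hausdorff admissible topology in which all block stabilisers are compact.
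\end{enumerate}
When the equivalent conditions of (i) or of (iii) hold, $\Delta$ is $k$-complete for every $k$.
\end{thm}

In full generality the two completeness conditions involve the whole diagram. They are not the same as completeness or closedness of the individual groups (Example~\ref{ex:incomplete} and \S\ref{sec:nonborel}). The next theorem shows that some complication is unavoidable. It also shows that parts (ii) and (iii) of Theorem~\ref{thm:main} concern different classes of groups, although the classes agree for locally finite trees \cite{BEW} and for $k=1$ \cite{RS}.

\begin{thm}[See Section~\ref{sec:nonborel}]\label{thm:nonborel}
For every $k\ge2$ there is a countable tree $T$ such that $\Aut(T)$ has a discrete subgroup with property $\PP{k}$ that is not $\PP{k}$-closed. Moreover, the $\PP{k}$-closed subgroups of $\Aut(T)$ do not form an analytic subset of the Effros Borel space. Hence they cannot be parametrised in a Borel way by a standard Borel space, even with repetitions and up to conjugacy.
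\end{thm}

As an application, Theorem~\ref{thm:simple} reads simplicity from the diagram, extending the geometrically dense case of \cite[Theorem~1.8]{RS}.

Two of the ideas used here come from elsewhere. The construction of $\U(\Delta)$ in \S\ref{sec:universal} is a variant of that in \cite{LLMW}, with regular edge actions, and we include proofs only to fix coordinates. The coupling group of an action is the Goursat quotient of an arc stabiliser acting on its two half-trees. This is the analogue of the state group of a group code, due to Forney and Trott \cite{FT}. Likewise, Proposition~\ref{prop:proper} is an analogue of the criterion ``minimal = trim + proper'' for codes on finite trees \cite[Theorem~3]{FG}.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:param} shows that every closed action comes from exactly one tight diagram. Section~\ref{sec:top} determines when a tight diagram gives a closed action, and Section~\ref{sec:Pk} treats the properties $\PP{k}$. Sections~\ref{sec:simple} and~\ref{sec:examples} contain the simplicity criterion and examples, and Section~\ref{sec:questions} lists two questions.

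\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and independence properties}

We follow the conventions of \cite{RS}. A graph $\Gamma$ has vertices $V\Gamma$, arcs $A\Gamma$, origin and terminus maps $o,t$, and a reversal $a\mapsto\ol a$. An action is a pair $(T,G)$ with $T$ a tree and $G\le\Aut(T)$. Two actions are conjugate if an isomorphism of trees carries one group to the other. Permutation groups carry the topology of pointwise convergence, and $G_{(F)}$ is the pointwise stabiliser of $F$.

The ball of radius $k$ about $u$ is $B_k(u)$. For $b\in AT$, let $T_b$ be the half-tree containing $t(b)$ but not $o(b)$. Let $T_b(n)$ be the set of its vertices within distance $n$ of $t(b)$, with $T_b(\infty)=VT_b$. Then
\[
B_k(o(b))\cap B_k(t(b))=T_b(k-1)\cup T_{\ol b}(k-1).
\]
Given $G\le\Aut(T)$, let $R_b$ be the pointwise stabiliser of $T_{\ol b}$, that is, the rigid stabiliser of $T_b$. Put
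\[
N_b=N_{\ol b}=R_b\times R_{\ol b}.
\]
This is a subgroup of $G_b$ that is normal in the setwise stabiliser of $\{b,\ol b\}$. An element $g\in G_b$ lies in $N_b$ exactly when the automorphism acting as $g$ on $T_b$ and trivially on $T_{\ol b}$ lies in $G$. So $N_b$ is closed whenever $G$ is.

Let $C$ be a finite or infinite path in $T$, and let $F_C\le G$ be the pointwise stabiliser of its $(k-1)$-neighbourhood. The group $G$ has \textbf{property $\PP{k}$} if, for every $C$, the group $F_C$ is the full direct product of the groups it induces on the fibres of the closest point projection onto $C$ \cite{BEW}.

The \textbf{$\PP{k}$-closure} $G^{\PP{k}}$ consists of the automorphisms that agree with some element of $G$ on each finite subset of each ball of radius $k$ \cite[Definition~2.14]{RS}. It is a closed subgroup of $\Aut(T)$ with the same orbits on vertices and arcs as $G$. The group $G$ is \textbf{$\PP{k}$-closed} if $G=G^{\PP{k}}$.

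\subsection{Completions}

We use the following standard facts; see \cite{RD}. A Hausdorff topological group $H$ is dense in its completion $\wh H$ for the two-sided uniformity, and continuous homomorphisms extend to completions. Polish groups and closed permutation groups are complete, and complete subgroups of Hausdorff groups are closed. If $M\le H$ is open, then its closure $\ol M$ is open in $\wh H$, with $\ol M\cap H=M$ and $H\ol M=\wh H$. If such subgroups $M$ form a base at the identity of $H$, then their closures form one for $\wh H$. Finally, the quotient of a Polish group by a closed normal subgroup is Polish.

\section{A parametrisation of closed groups}\label{sec:param}

In \S\ref{sec:universal} we construct the universal group, and in \S\ref{sec:tight} we define tightness and depth. In \S\ref{sec:assoc} we attach a diagram to an action and show that the two constructions are mutually inverse.

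Fix a diagram $\Delta$. If $a\ne\ol a$, put $\tQ_a=E_a=Q_a$. If $a=\ol a$, put $E_a=\tQ_a\smallsetminus Q_a$. For $y\in Y_a$ with $o(a)=v$, the equation $\sigma y=y\rho_y(\sigma)$ defines a surjective homomorphism
\[
\rho_y\colon G(v)_{[y]}\to Q_a
\]
from the stabiliser of the block $[y]$, with kernel $G(v)_y$.

An \textbf{isomorphism} $\Delta\to\Delta'$ consists of a graph isomorphism $\theta$, group isomorphisms $\theta_a=\theta_{\ol a}\colon\tQ_a\to\tQ'_{\theta(a)}$ taking $Q_a$ onto $Q'_{\theta(a)}$, and $\theta_a$-equivariant bijections $Y_a\to Y'_{\theta(a)}$ that conjugate each $G(v)$ onto $G'(\theta(v))$.

\subsection{The universal group}\label{sec:universal}

\begin{defn}
A \textbf{$\Delta$-tree} is a tree $T$ with a graph homomorphism $\pi\colon T\to\Gamma$ and elements $\Lc(b)\in Y_{\pi(b)}$ and $\eps_b\in E_{\pi(b)}$ for $b\in AT$. We require that $\eps_{\ol b}=\eps_b\inv$, and that $b\mapsto[\Lc(b)]$ is a bijection $o\inv(u)\to X_{\pi(u)}$ for every $u\in VT$.
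\end{defn}

A $\Delta$-tree can be grown from a single vertex. At each vertex $u$ reached, add an arc $b$ to a new vertex for every block of $X_{\pi(u)}$ not yet used at $u$. Choose $\Lc(b)$ in that block, and choose $\Lc(\ol b)\in Y_{\ol{\pi(b)}}$ and $\eps_b$ freely. In particular, we can arrange that $\eps_b=1$ whenever $\pi(b)$ is not its own reverse.

\begin{defn}
Let $T$ and $T'$ be $\Delta$-trees, let $S$ be a nonempty subtree of $T$, and let $S^+$ be the subtree spanned by $S$ and its neighbours. A \textbf{partial isomorphism} with domain $S$ is a pair $x=(g,(\sigma_u)_{u\in VS})$, where $g\colon S^+\to T'$ is a graph homomorphism with $\pi'g=\pi$ and $\sigma_u\in G(\pi(u))$, for which there are elements $q_b\in Q_{\pi(b)}$ with
\begin{align}
\sigma_u\Lc(b)&=\Lc'(gb)\,q_b &&(u\in VS,\ b\in o\inv(u)),\label{eq:1}\\
q_b\,\eps_b&=\eps'_{gb}\,q_{\ol b} &&(b\in AS).\label{eq:2}
\end{align}
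We write $xu$, $xb$, $\sigma_u(x)$ and $q_b(x)$ for $gu$, $gb$, $\sigma_u$ and $q_b$.
\end{defn}

The $q_b$ are determined by \eqref{eq:1}, and equation \eqref{eq:2} for $b$ is equivalent to the same equation for $\ol b$. By \eqref{eq:1}, $g$ maps $o\inv(u)$ bijectively onto $o\inv(gu)$. So $g$ is an isomorphism of trees when $S=T$.

\begin{lem}[Extension]\label{lem:ext}
Let $u\in VT$ and $u'\in VT'$ lie over $v\in V\Gamma$, and let $\sigma\in G(v)$. Then some partial isomorphism with domain $\{u\}$ sends $u$ to $u'$ and has $\sigma_u=\sigma$. Every partial isomorphism extends to one with domain $T$.
\end{lem}

\begin{proof}
For the first assertion, \eqref{eq:1} defines $g$ on $o\inv(u)$. For the second, let $b$ be an arc from $S$ to a vertex $w\notin VS$. Both $gb$ and $q_b$ are known, and \eqref{eq:2} prescribes an element $q_{\ol b}\in Q_{\pi(b)}$. The points $\Lc(\ol b)$ and $\Lc'(\ol{gb})q_{\ol b}$ lie in the single orbit $Y_{\pi(\ol b)}$. Choose $\sigma_w$ sending the first to the second, and define $g$ on $o\inv(w)$ by \eqref{eq:1}. Doing this for all such $w$ extends the domain to $S^+$. Now iterate.
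\end{proof}

Isomorphisms with full domain can be composed and inverted, by the rules
\begin{equation}\label{eq:cocycle}
\sigma_u(xx')=\sigma_{x'u}(x)\,\sigma_u(x'),\qquad q_b(xx')=q_{x'b}(x)\,q_b(x').
\end{equation}
So those from $T$ to itself form a group $\tU=\tU(\Delta)$. The \textbf{universal group} $\U(\Delta)$ is the image of $\tU$ in $\Aut(T)$.

By Lemma~\ref{lem:ext}, the conjugacy class of $(T,\U(\Delta))$ depends only on the isomorphism class of $\Delta$, and the orbits on vertices and arcs are the fibres of $\pi$. Moreover, $\sigma_u\colon\tU_u\to G(\pi(u))$ and $q_b\colon\tU_b\to Q_{\pi(b)}$ are surjective homomorphisms, and on $\tU_b$ we have
\begin{equation}\label{eq:stab}
q_b=\rho_{\Lc(b)}\circ\sigma_{o(b)},\qquad q_b=\eps_b\,q_{\ol b}\,\eps_b\inv.
\end{equation}
We say that $x,x'\in\tU$ \textbf{coincide} on a subtree $S$ if $xu=x'u$ and $\sigma_u(x)=\sigma_u(x')$ for all $u\in VS$. We say that $x$ is \textbf{trivial} on $S$ if it coincides there with $1$.

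\begin{lem}[Pasting]\label{lem:paste}
Delete a set of edges from $T$, and choose $x_C\in\tU$ for each resulting component $C$. Suppose that $x_Cb=x_{C'}b$ and $q_b(x_C)=q_b(x_{C'})$ whenever a deleted arc $b$ joins $C$ to $C'$. Then some $x\in\tU$ coincides with $x_C$ on $C$ for every $C$.
\end{lem}

\begin{proof}
The pasted vertex map is a graph homomorphism that agrees with $x_C$ on all arcs originating in $C$, so \eqref{eq:1} holds. For $b$ as in the statement, \eqref{eq:2} holds because it holds for $x_{C'}$ and $q_b(x_C)=q_b(x_{C'})$.
\end{proof}

In particular, each element of $\ker q_b$ is the product of an element trivial on $T_b$ and an element trivial on $T_{\ol b}$. We note for later use that this subsection does not need $G(v)$ to act faithfully on $Y_v$.

\subsection{Tightness and depth}\label{sec:tight}

Consider families $Z=(Z_a)_{a\in A\Gamma}$ with $Z_a\trianglelefteq Q_a$, ordered by inclusion. Here $Z_a$ and $Z_{\ol a}$ may differ. Put $Z^\dagger_a=\eps Z_{\ol a}\eps\inv$ for any $\eps\in E_a$. For $y\in Y_a$ and $v=o(a)$, define
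\[
\Phi(Z)_a=\{\rho_y(\sigma) : \sigma\in G(v)_{[y]},\ \ \sigma y'\in y'Z^\dagger_{a'}\text{ for all }a'\in o\inv(v)\text{ and }y'\in Y_{a'}\smallsetminus[y]\}.
\]
This is a subgroup of $Q_a$. It does not depend on $y$, because $G(v)$ is transitive on $Y_a$. It is normal, because $\rho_{yq}=q\inv\rho_yq$.

The operator $\Phi$ is monotone. So there is a largest family $Z^\infty$ with $Z^\infty\le\Phi(Z^\infty)$, namely the product of all such families, and it is the largest fixed point of $\Phi$. Put $Z^0=(Q_a)$ and $Z^{n+1}=\Phi(Z^n)$. This is a descending sequence, and all its terms contain $Z^\infty$.

\begin{defn}\label{def:tight}
The diagram $\Delta$ is \textbf{tight} if $Z^\infty$ is trivial. It is \textbf{proper} if no nontrivial element of any $G(v)$ is supported on a single block, that is, if $\Phi(1)=1$. It has \textbf{depth at most $k$} if
\[
Z^{k-1}_a\cap(Z^{k-1})^\dagger_a=1\qquad\text{for all }a\in A\Gamma.
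\]
A \textbf{$k$-local action diagram} is a proper diagram of depth at most $k$.
\end{defn}

These subgroups have a direct meaning on the tree. For $0\le n\le\infty$, let $W_b(n)$ be the group of elements of $\tU_b$ that fix every vertex of $T_{\ol b}(n)$. Put $A_b(k)=W_b(k-1)\cap W_{\ol b}(k-1)$.

\begin{lem}\label{lem:Z}
Let $b\in AT$ and $a=\pi(b)$. For $0\le n\le\infty$ we have $q_b(W_b(n))=Z^n_a$ and $q_b(W_{\ol b}(n))=(Z^n)^\dagger_a$. For $k\ge1$ we have $q_b(A_b(k))=Z^{k-1}_a\cap(Z^{k-1})^\dagger_a$.
\end{lem}

\begin{proof}
Put $H^n_a=q_b(W_b(n))$. This is normal in $Q_a$, and by \eqref{eq:cocycle} it does not depend on the lift $b$ of $a$. By \eqref{eq:stab}, $q_b(W_{\ol b}(n))=(H^n)^\dagger_a$.

Let $u=o(b)$. An element lies in $W_b(n+1)$ if and only if it fixes $b$ and lies in $W_{\ol c}(n)$ for each $c\in o\inv(u)\smallsetminus\{b\}$. Hence $H^{n+1}\le\Phi(H^n)$. Conversely, let $\sigma$ be as in the definition of $\Phi(H^n)_a$, with $y=\Lc(b)$. Choose $x\in\tU_u$ with $\sigma_u(x)=\sigma$. For each $c$ as above, choose $x_c\in W_{\ol c}(n)$ with $q_c(x_c)=q_c(x)$. Pasting $x_c$ on each $T_c$ to $x$ on the rest of $T$ gives an element of $W_b(n+1)$ with $\sigma_u=\sigma$. Thus $H^{n+1}=\Phi(H^n)$, where $\infty+1=\infty$.

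Since $H^0=Z^0$, we obtain $H^n=Z^n$ for finite $n$, and also $H^\infty\le Z^\infty$. Now let $z\in Z^\infty_a$. We build a partial isomorphism with domain $T_{\ol b}$, whose underlying map is the identity, with $q_b=z$. Choose $\sigma_u$ witnessing that $z\in\Phi(Z^\infty)_a$. For each other arc $c$ at $u$ this gives $q_c\in(Z^\infty)^\dagger_{\pi(c)}$, so \eqref{eq:2} prescribes $q_{\ol c}\in Z^\infty_{\pi(\ol c)}$. We can therefore repeat the step at $t(c)$, and so on through $T_{\ol b}$. By Lemma~\ref{lem:ext}, $z\in H^\infty_a$.

The last assertion follows by pasting an element of $W_b(k-1)$ and an element of $W_{\ol b}(k-1)$ with the same value of $q_b$.
\end{proof}

\begin{cor}\label{cor:tight}
If $\Delta$ is tight, then $\tU$ acts faithfully on $T$, so we may identify it with $\U(\Delta)$. An element that fixes a half-tree pointwise is trivial on it, and $\ker q_b=N_b$.
\end{cor}

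\begin{proof}
Let $x$ fix a half-tree $S$ pointwise, and let $c$ be an arc originating at $u\in VS$. Then $x$ fixes $c$, and $S$ contains $T_c$ or $T_{\ol c}$. So $q_c(x)=1$ by Lemma~\ref{lem:Z}. Thus $\sigma_u(x)$ fixes a point in every block, and hence $\sigma_u(x)=1$. This gives faithfulness and $N_b\le\ker q_b$. The reverse inclusion follows from pasting.
\end{proof}

\begin{prop}\label{prop:proper}
Tight diagrams are proper. A proper diagram of depth at most $k$ is tight.
\end{prop}

\begin{proof}
Monotonicity gives $\Phi(1)\le\Phi(\Phi(1))$, so $\Phi(1)\le Z^\infty$. This proves the first assertion.

For the second, let $x\in W_b(\infty)$, and consider the arcs $c$ with $T_c\subseteq T_{\ol b}$. If such a $c$ is at distance at least $k$ from $b$, then $x\in A_c(k)$, so $q_c(x)=1$. Suppose that $q_{c'}(x)=1$ for every $c'\in o\inv(t(c))\smallsetminus\{\ol c\}$. Then $\sigma_{t(c)}(x)$ is supported on the block $[\Lc(\ol c)]$. It is therefore trivial, and $q_c(x)=1$. Downward induction on the distance from $b$ gives $q_{\ol b}(x)=1$. So $Z^\infty$ is trivial by Lemma~\ref{lem:Z}.
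\end{proof}

\subsection{The diagram of an action}\label{sec:assoc}

\begin{defn}
Let $G\le\Aut(T)$, and let $\pi\colon T\to\Gamma=G\backslash T$ be the quotient map. Choose lifts $v^*$ of the vertices and $a^*$ of the arcs of $\Gamma$, with $(\ol a)^*=\ol{a^*}$ whenever $a\ne\ol a$. The \textbf{associated diagram} $\Delta(T,G)$ has
\[
Q_a=G_{a^*}/N_{a^*},\qquad \tQ_a=G_{\{a^*,\ol{a^*}\}}/N_{a^*},\qquad Y_a=\{gN_{a^*} : g\in G,\ o(ga^*)=o(a)^*\}.
\]
The group $Q_a$ acts on $Y_a$ by right multiplication. The group $G(v)$ is induced by $G_{v^*}$ acting on $Y_v$ by left multiplication.
\end{defn}

Replacing $a^*$ by $fa^*$ and $v^*$ by $hv^*$ gives an isomorphic diagram, through conjugation by $f$ and the maps $gN_{a^*}\mapsto hgf\inv N_{fa^*}$. So the isomorphism class of $\Delta(T,G)$ depends only on the conjugacy class of $(T,G)$.

\begin{thm}\label{thm:reconstruct}
If $G\le\Aut(T)$ is closed, then $\Delta=\Delta(T,G)$ is tight, and $T$ has a $\Delta$-tree structure for which $\U(\Delta)=G$.
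\end{thm}

\begin{proof}
Choose $h_u,k_b\in G$ with $h_u\pi(u)^*=u$ and $k_b\pi(b)^*=b$. Writing $N=N_{\pi(b)^*}$, put
\[
\Lc(b)=h_{o(b)}\inv k_bN,\qquad \eps_b=k_b\inv k_{\ol b}N.
\]
The blocks in $Y_v$ correspond to the arcs at $v^*$, with $[\Lc(b)]$ corresponding to $h_{o(b)}\inv b$. So we have a $\Delta$-tree. For $g\in G$, let $\sigma_u(g)$ be the permutation induced by $h_{gu}\inv gh_u$, and let $q_b(g)=k_{gb}\inv gk_bN$. Equations \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:cocycle} hold by cancellation. Thus $G$ embeds in $\tU$, compatibly with the actions on $T$.

We have $\sigma_u(G_u)=G(\pi(u))$ and $G\cap\ker q_b=N_b$. If $g\in G$ fixes a half-tree $S$ pointwise, then $g\in N_c$ for every arc $c$ originating in $S$, so $g$ is trivial on $S$.

We claim that for each $x\in\tU$ and each finite subtree $F$, some $g_F\in G$ coincides with $x$ on $F$. This is clear if $F$ is a single vertex. For the inductive step, we may multiply $x$ by an element of $G$ and assume that it is trivial on $F$. Let $b$ be an arc from $F$ to a vertex $w\notin VF$. Then $x$ fixes $b$ and $q_b(x)=1$, so $q_{\ol b}(x)=1$. Choose $g\in G_w$ with $\sigma_w(g)=\sigma_w(x)$. Then $g$ fixes $\ol b$ and $q_{\ol b}(g)=1$. Hence $g=rr'$ with $r\in R_b$ and $r'\in R_{\ol b}$. Now $r'$ is trivial on $T_b$ and $r$ is trivial on $T_{\ol b}$. So $r$ coincides with $x$ on $F\cup\{w\}$, proving the claim.

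Since $G$ is closed, the claim gives $\U(\Delta)=G$. Suppose that $x\in\tU$ acts trivially on $T$, and let $b\in AT$. For all $F$ containing $b$, the elements $g_F$ lie in the coset of $N_b$ on which $q_b$ takes the value $q_b(x)$. This coset is closed and $g_F\to1$, so $q_b(x)=1$. As $b$ was arbitrary, $x=1$. Therefore $\tU=G$, and $Z^\infty_{\pi(b)}=q_b(R_b)=1$ by Lemma~\ref{lem:Z}.
\end{proof}

For the opposite direction, let $\Delta$ be any diagram and put $K_a=Z^\infty_a(Z^\infty)^\dagger_a$. Then $K_a=K_{\ol a}$, and $K_a$ is normal in $\tQ_a$. Let $\Delta^\flat$ be the diagram obtained by replacing $Q_a$, $\tQ_a$ and $Y_a$ by their quotients by $K_a$, and each $G(v)$ by the induced permutation group. If $\Delta$ is tight, then $\Delta^\flat=\Delta$.

\begin{thm}\label{thm:recover}
For every diagram $\Delta$ we have $\Delta(T,\U(\Delta))\cong\Delta^\flat$.
\end{thm}

\begin{proof}
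Use a $\Delta$-tree with $\eps_b=1$ whenever $\pi(b)$ is not its own reverse. The quotient graph of the action is $\Gamma$. The preimage of $N_b$ in $\tU$ is $\widetilde N_b=W_b(\infty)W_{\ol b}(\infty)$. It contains $\ker q_b$, so $\widetilde N_b=q_b\inv(K_{\pi(b)})$ by Lemma~\ref{lem:Z}. We may compute the associated diagram using $\tU$ and $\widetilde N_b$.

Let $b=a^*$. For $x\in\tU$ preserving $\{b,\ol b\}$, put $\kappa(x)=q_b(x)$ if $xb=b$, and $\kappa(x)=\eps_bq_b(x)$ if $xb=\ol b$. By \eqref{eq:2}, $q_{\ol b}(x)$ equals $\eps_b\inv\kappa(x)\eps_b$ in the first case and $\kappa(x)\eps_b$ in the second. With \eqref{eq:cocycle}, this shows that $\kappa$ is a homomorphism onto $\tQ_a$. It induces the required isomorphism onto $\tQ_a/K_a$. If $a\ne\ol a$, then $q_b=q_{\ol b}$ on $\tU_b$, so $a$ and $\ol a$ give the same isomorphism.

Let $v=o(a)$. For $x\in\tU$ with $o(xb)=v^*$, put
\[
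\psi(x)=\sigma_{o(b)}(x)\Lc(b)=\Lc(xb)q_b(x)\in Y_a.
\]
The map $\psi$ is surjective by Lemma~\ref{lem:ext}. For $h\in\tU_{v^*}$ and $s\in\tU_b$ we have $\psi(hxs)=\sigma_{v^*}(h)\psi(x)q_b(s)$. Finally, $\psi(x)K_a=\psi(x')K_a$ if and only if $x\widetilde N_b=x'\widetilde N_b$. So the maps $\psi$ induce the required equivariant bijections onto the sets $Y_a/K_a$.
\end{proof}

\begin{cor}\label{cor:bijection}
The maps $\Delta\mapsto\U(\Delta)$ and $(T,G)\mapsto\Delta(T,G)$ are inverse bijections between isomorphism classes of tight diagrams with closed universal group and conjugacy classes of closed actions.\qed
\end{cor}

\section{The group topology}\label{sec:top}

We now characterise the tight diagrams whose universal group is closed. This proves Theorem~\ref{thm:main}(i). The simpler criteria of Theorem~\ref{thm:criteria} follow in \S\ref{sec:criteria}.

\subsection{The canonical topology}\label{sec:canonical}

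An \textbf{admissible topology} on $\Delta$ is a choice of group topologies on the $G(v)$ and the $Q_a=Q_{\ol a}$ with three properties: elements of $E_a$ conjugate $Q_a$ continuously; each $G(v)_{[y]}$ is open; and each $\rho_y$ is continuous and open. The kernels of the $\rho_y$ have trivial intersection. So if all the $Q_a$ are Hausdorff, then so are all the $G(v)$.

\begin{lem}\label{lem:canonical}
A tight diagram has a coarsest admissible topology, which we call \textbf{canonical}. For $G=\U(\Delta)$, it consists of the quotient topologies given by $\sigma_u\colon G_u\to G(\pi(u))$ and $q_b\colon G_b\to Q_{\pi(b)}$.
\end{lem}

\begin{proof}
By \eqref{eq:cocycle}, the quotient topologies do not depend on the lifts $u$ and $b$. They are admissible by \eqref{eq:stab}, since $G_b$ is open in $G_{o(b)}$. For a finite subtree $F$ containing $u$, put $M_u(F)=\sigma_u(G_{(F)})$. These subgroups form a base at the identity for the quotient topology on $G(\pi(u))$.

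Take any admissible topology. We show by induction on $|VF|$ that $M_u(F)$ is open in it. We have $M_u(\{u\})=G(\pi(u))$. In general, pasting gives
\[
M_u(F)=\bigcap_{c}\rho_{\Lc(c)}\inv\Big(\eps_c\,\rho_{\Lc(\ol c)}\big(M_{t(c)}(F\cap T_c)\cap G(\pi(t(c)))_{[\Lc(\ol c)]}\big)\,\eps_c\inv\Big),
\]
where $c$ runs over the finitely many arcs of $F$ originating at $u$. This is open by induction and admissibility. So the quotient topology is the coarser one on each $G(v)$. The same then holds on each $Q_a$, because $\rho_y$ is a quotient map for both topologies.
\end{proof}

\begin{lem}\label{lem:limit}
Give a diagram $\Delta$ a Hausdorff admissible topology. Let $S$ be a subtree of $T$ and let $(x_i)$ be a net in $\tU$. Suppose that $x_i$ converges pointwise on $S^+$ to a map $g$, and that $\sigma_u(x_i)\to\sigma_u$ in $G(\pi(u))$ for each $u\in VS$. Then $(g,(\sigma_u))$ is a partial isomorphism.
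\end{lem}

\begin{proof}
Let $b\in o\inv(u)$, and choose $\tau\in G(\pi(u))$ with $\tau\Lc(b)=\Lc(gb)$. Eventually $x_ib=gb$, and then $q_b(x_i)=\rho_{\Lc(b)}(\tau\inv\sigma_u(x_i))$. The domain of $\rho_{\Lc(b)}$ is closed, so these elements converge to $q_b=\rho_{\Lc(b)}(\tau\inv\sigma_u)$. This $q_b$ satisfies \eqref{eq:1}. Equation \eqref{eq:2} passes to the limit because $Q_{\pi(b)}$ is Hausdorff.
\end{proof}

\subsection{Complete diagrams}

Suppose that $\Delta$ is tight and that its canonical topology is Hausdorff. The action of $G(v)$ on $X_v$ extends to $\wh G(v)$, with the same orbits. Each $\rho_y$ extends to $\wh\rho_y\colon\wh G(v)_{[y]}\to\wh Q_a$, and conjugation by $\eps\in E_a$ extends to $\wh Q_a$. Given groups $G(v)\le G'(v)\le\wh G(v)$, put $Q'_a=\wh\rho_y(G'(v)_{[y]})$. This does not depend on $y\in Y_a$.

\begin{defn}\label{def:complete}
The family $(G'(v))$ is an \textbf{enlargement} of $\Delta$ if $Q'_a=\eps Q'_{\ol a}\eps\inv$ for all $a\in A\Gamma$ and $\eps\in E_a$. A tight diagram is \textbf{complete} if its canonical topology is Hausdorff and its only enlargement is $(G(v))$.
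\end{defn}

\begin{thm}\label{thm:closed}
A tight diagram $\Delta$ is complete if and only if $G=\U(\Delta)$ is closed.
\end{thm}

\begin{proof}
Suppose that $\Delta$ is complete, and let $\ol G$ be the closure of $G$ in $\Aut(T)$. The groups $\ol G_u$ and $\ol G_b$ are the completions of $G_u$ and $G_b$. So $\sigma_u$ and $q_b$ extend to continuous homomorphisms $\ol G_u\to\wh G(\pi(u))$ and $\ol G_b\to\wh Q_{\pi(b)}$, which still satisfy \eqref{eq:stab}.

Put $G'(v)=\sigma_u(\ol G_u)$ for $u\in\pi\inv(v)$. This does not depend on $u$, since any two lifts of $v$ are related by some $f\in G$ with $\sigma_u(f)=1$. Then $Q'_{\pi(b)}=q_b(\ol G_b)$, so \eqref{eq:stab} shows that $(G'(v))$ is an enlargement. Hence $G'(v)=G(v)$ for all $v$.

Let $(g_i)$ be a net in $G$ converging to $g\in\ol G$. Given $u$, choose $f\in G$ with $fu=gu$. Eventually $\sigma_u(g_i)=\sigma_u(f)\sigma_u(f\inv g_i)$, and this converges to $\sigma_u(f)\sigma_u(f\inv g)\in G(\pi(u))$. By Lemma~\ref{lem:limit}, $g\in G$.

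Conversely, suppose that $G$ is closed. Then each $N_b$ is closed, so the canonical topology is Hausdorff. Let $(G'(v))$ be an enlargement. We first make it into a diagram $\Delta'$.

Fix $y_a\in Y_a$, and let $Y'_a=G'(v)/(G'(v)\cap\ker\wh\rho_{y_a})$. This is a transitive $G'(v)$-set with a commuting free right action of $Q'_a$. It contains $Y_a$ as the $G(v)$-orbit of the base coset, and $Y'_a/Q'_a=X_a$. For $y\in Y_a$, the homomorphism attached to $y$ in $\Delta'$ is the restriction of $\wh\rho_y$. If $a=\ol a$, topologise $\tQ_a$ so that $Q_a$ is open, and put $\tQ'_a=Q'_a\tQ_a$ inside its completion. We have not checked that $G'(v)$ is faithful on $Y'_v$, but \S\ref{sec:universal} applies regardless. The $\Delta$-tree $T$ is also a $\Delta'$-tree, and $G\le\tU(\Delta')$.

Let $x\in\tU(\Delta')$, let $F$ be a finite subtree, and write $M_u=M_u(F)$. We claim that there is $g_F\in G$ such that
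\begin{equation}\label{eq:approx}
g_F\inv xu=u\quad\text{and}\quad\sigma_u(g_F\inv x)\in\ol{M_u}\qquad\text{for all }u\in VF.
\end{equation}
We achieve this on larger and larger subtrees $S$ of $F$, by multiplying $x$ on the left by elements of $G$. For a single vertex $u$, use $\wh G(\pi(u))=G(\pi(u))\ol{M_u}$.

Suppose that $x$ itself has the property on $S$, and let $b$ be an arc of $F$ from $u\in VS$ to $w\notin VS$. Write $\rho=\rho_{\Lc(\ol b)}$. Since $\ol{M_u}$ fixes the block $[\Lc(b)]$, the element $x$ fixes $b$, and $q_b(x)$ lies in the closure of $q_b(G_{(F)})$. By \eqref{eq:stab}, $q_{\ol b}(x)$ lies in the closure of $q_{\ol b}(G_{(F)})=\rho(M_w)$.

Write $\sigma_w(x)=\tau m$ with $\tau\in G(\pi(w))$ and $m\in\ol{M_w}$. Then $\tau$ fixes $[\Lc(\ol b)]$, and
\[
\rho(\tau)\in Q_{\pi(b)}\cap\ol{\rho(M_w)}=\rho(M_w),
\]
because $\rho(M_w)$ is an open subgroup. After changing $\tau$ by an element of $M_w$, we have $\rho(\tau)=1$. By pasting, there is now $r\in G$ that is trivial on $T_{\ol b}$ and has $\sigma_w(r)=\tau$. Then $r\inv x$ has the required property on $S\cup\{w\}$. This proves the claim.

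Finally, let $\sigma\in G'(v)$. Choose $u\in\pi\inv(v)$ and $x\in\tU(\Delta')_u$ with $\sigma_u(x)=\sigma$. By \eqref{eq:approx}, the automorphism of $T$ underlying $x$ is the limit of the $g_F$, so it is an element $g$ of $G$. Since $g\inv g_F\in G_{(F)}$, we get $\sigma_u(g)\inv\sigma\in\ol{M_u(F)}$ for every finite subtree $F$ containing $u$. These subgroups have trivial intersection, so $\sigma=\sigma_u(g)\in G(v)$.
\end{proof}

Theorem~\ref{thm:main}(i) follows from Corollary~\ref{cor:bijection} and Theorem~\ref{thm:closed}.

\subsection{Criteria for completeness}\label{sec:criteria}

Recall that a continuous map of Hausdorff spaces is \emph{perfect} if a universal net converges whenever its image does.

\begin{lem}\label{lem:perfect}
Let $\Delta$ be a diagram, not necessarily tight, with a Hausdorff admissible topology for which each map $G(v)\to\Sym(X_v)$ is perfect. Then $\U(\Delta)$ is closed. Moreover, $\U(\Delta)_u$ induces a closed permutation group on $B_k(u)$ for all $u$ and $k$.
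\end{lem}

\begin{proof}
Let $S$ be $T$ or $B_{k-1}(u)$, and let $p$ lie in the closure of the group induced by $\tU_u$ on $S^+$. Choose a universal net $(x_i)$ in $\tU_u$ converging to $p$ on $S^+$. For $w\in VS$, the permutations of $X_{\pi(w)}$ induced by $\sigma_w(x_i)$ converge to $[\Lc(b)]\mapsto[\Lc(pb)]$. Hence $\sigma_w(x_i)$ converges. By Lemmas~\ref{lem:limit} and~\ref{lem:ext}, $p$ is induced by an element of $\tU_u$. For $S=T$ this shows that $\U(\Delta)_u$ is closed. Hence so is $\U(\Delta)$, as $\Aut(T)_u$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}(i)--(iii)]
Write $G=\U(\Delta)$.

(i) The discrete topologies on the $Q_a$, with the permutation topologies on the $G(v)\le\Sym(Y_v)$, are admissible. Suppose that each $G(v)$ is closed. Let $(\sigma_i)$ be a universal net in $G(v)$ whose image converges in $\Sym(X_v)$. For each $y$, the points $\sigma_iy$ eventually lie in one finite block, so they are eventually constant. The pointwise limit commutes with the right actions and permutes the blocks. It is therefore a permutation, and so it lies in $G(v)$. Thus Lemma~\ref{lem:perfect} applies and $\Delta$ is complete.

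Conversely, let $\Delta$ be complete. Then the $Q_a$ are discrete, so each $G(v)_y$ is open, and the canonical topology is the one just described. As $\wh Q_a=Q_a$, the family $(\wh G(v))$ is an enlargement. So each $G(v)$ is complete, and hence closed.

(ii) If all the groups are Polish, then they are Hausdorff and complete, so there is no proper enlargement. Conversely, $T$ is countable. So if $G$ is closed, then $G_u$ and $G_b$ are Polish, and so are their Hausdorff quotients $G(v)$ and $Q_a$.

(iii) If $G$ is closed with compact arc stabilisers, take the canonical topology. Conversely, suppose that the block stabilisers are compact. A net whose image converges in $\Sym(X_v)$ eventually lies in one coset of a block stabiliser. So Lemma~\ref{lem:perfect} applies and $G$ is closed. Block stabilisers have finite orbits on $X_v$, so each $G_c$ has finite orbits on $o\inv(o(c))$. By induction on distance, each $G_b$ has finite orbits on $VT$, and so it is compact.
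\end{proof}

\section{$\PP{k}$-closed groups}\label{sec:Pk}

In this section we identify depth with property $\PP{k}$ and finish the proof of Theorem~\ref{thm:main}. We then specialise to locally finite trees.

\begin{prop}\label{prop:depth}
Let $\Delta$ be tight and let $G=\U(\Delta)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Delta$ has depth at most $k$.
\item $G$ has property $\PP{k}$.
\item $A_b(k)\le N_b$ for all $b\in AT$.
\item Every automorphism of $T$ that agrees with some element of $G$ on each ball of radius $k$ lies in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (i) and (iii) are equivalent by Lemma~\ref{lem:Z} and Corollary~\ref{cor:tight}. Condition (iii) is the case of (ii) in which the path is a single edge.

Assume (i). For a path $C$ and an arc $b$ of $C$, we have $F_C\le A_b(k)\le\ker q_b$. So arbitrary elements of $F_C$ can be pasted along the edges of $C$, which gives (ii). Next, suppose that $g\in\Aut(T)$ agrees with $g_u\in G$ on $B_k(u)$ for each $u$. For an arc $b$ from $u$ to $w$ we have $g_w\inv g_u\in A_b(k)$, so $q_b(g_u)=q_b(g_w)$. Pasting along all edges shows that $g\in G$, which gives (iv).

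Assume (iv), and let $g\in A_b(k)$. Consider the automorphism acting as $g$ on $T_b$ and trivially on $T_{\ol b}$. It agrees with $g$ on the $k$-balls centred in $T_b$, and with $1$ on the other $k$-balls. So it lies in $G$, and $g\in N_b$.
\end{proof}

Let $P_k(u)$ be the group induced by $\U(\Delta)_u$ on $B_k(u)$. By Lemma~\ref{lem:ext}, it is the group induced by the partial isomorphisms with domain $B_{k-1}(u)$ that fix $u$. So it is computed from the part of $\Delta$ within distance $k$ of $\pi(u)$.

\begin{defn}\label{def:kcomplete}
A \textbf{$k$-enlargement} of $\Delta$ is a $\U(\Delta)$-equivariant family of groups
\[
P_k(u)\le P'(u)\le\ol{P_k(u)}\le\Sym(B_k(u))\qquad(u\in VT)
\]
such that, for adjacent $u$ and $w$, the stabilisers $P'(u)_w$ and $P'(w)_u$ induce the same group on $B_k(u)\cap B_k(w)$. The diagram is \textbf{$k$-complete} if its only $k$-enlargement is $(P_k(u))$.
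\end{defn}

By equivariance, a $k$-enlargement consists of one group for each vertex of $\Gamma$, subject to one condition for each edge. For $k=1$ the conditions are vacuous. So $1$-completeness says that each $G(v)$ induces a closed subgroup of $\Sym(X_v)$, as in \cite{RS}. If every $P_k(u)$ is closed, then $\Delta$ is $k$-complete. The last sentence of Theorem~\ref{thm:criteria} therefore follows from Lemma~\ref{lem:perfect}, whose hypothesis was verified in cases (i) and (iii).

\begin{prop}\label{prop:kclosed}
Let $\Delta$ be tight. Then $G=\U(\Delta)$ is $\PP{k}$-closed if and only if $\Delta$ has depth at most $k$ and is $k$-complete.
\end{prop}

\begin{proof}
Let $H=G^{\PP{k}}$. The groups induced by the $H_u$ on the balls $B_k(u)$ form a $k$-enlargement. Suppose that $\Delta$ is $k$-complete. As $G$ and $H$ have the same orbits, every element of $H$ then agrees with an element of $G$ on each ball of radius $k$. If the depth is at most $k$, Proposition~\ref{prop:depth} gives $H=G$.

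Conversely, suppose that $H=G$. Then condition (iv) of Proposition~\ref{prop:depth} holds, so the depth is at most $k$. Let $(P'(u))$ be a $k$-enlargement, and let $p\in P'(u)$. Starting with $p_u=p$ and moving away from $u$, we define maps $p_w\colon B_k(w)\to T$ of the form $gp'$, with $g\in G$ and $p'\in P'(w)$.

Given $p_w=gp'$ and a new neighbour $w'$ of $w$, choose $f\in G_w$ with $fw'=p'w'$. Replacing $(g,p')$ by $(gf,f\inv p')$, we may assume that $p'$ fixes $w'$. Choose $p''\in P'(w')_w$ agreeing with $p'$ on $B_k(w)\cap B_k(w')$, and put $p_{w'}=gp''$.

The vertices $w$ for which $B_k(w)$ contains a given vertex span a subtree. So the maps $p_w$ combine to a locally bijective homomorphism $h\colon T\to T$, which is an automorphism. By construction $h\in H=G$, and hence $p\in P_k(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
By Proposition~\ref{prop:proper}, the $k$-local action diagrams are exactly the tight diagrams of depth at most $k$. So (ii) follows from (i) and Proposition~\ref{prop:depth}. Since $\PP{k}$-closed groups are closed, (iii) follows from Corollary~\ref{cor:bijection} and Proposition~\ref{prop:kclosed}.
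\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lf}]
Let $\Delta$ be a $k$-local action diagram. If the sets $Y_v$ are finite, then $T$ is locally finite and the groups $P_k(u)$ are finite, so $\Delta$ is $k$-complete. Conversely, if $T$ is locally finite, then $A_b(k)$ has finite index in $\U(\Delta)_b$ and lies in $\ker q_b$. So all the $Q_a$, and hence all the $Y_v$, are finite. Now apply Theorem~\ref{thm:main}(iii).
\end{proof}

Call a diagram \textbf{finite} if $\Gamma$ and all the $Y_v$ are finite.

\begin{cor}\label{cor:finite}
Let $\Delta$ and $\Delta'$ be finite diagrams, not necessarily tight. Then $\U(\Delta)$ is $\PP{k}$-closed for $k=1+\lfloor\sum_{a\in A\Gamma}\log_2|Q_a|\rfloor$. The actions $\U(\Delta)$ and $\U(\Delta')$ are conjugate if and only if $\Delta^\flat\cong\Delta'^\flat$. Their conjugacy is decidable, and the least $k$ for which $\U(\Delta)$ is $\PP{k}$-closed is computable.
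\end{cor}

\begin{proof}
By Lemma~\ref{lem:perfect}, $\U(\Delta)$ is closed. By Theorems~\ref{thm:reconstruct} and~\ref{thm:recover}, $\Delta^\flat$ is tight and has the same universal group. This gives the conjugacy criterion. In any finite diagram, each strict decrease in the sequence $(Z^n)$ at least halves $\prod_a|Z^n_a|$, and the sequence has reached $Z^\infty$ as soon as it repeats. So $\Delta^\flat$ and its depth are computable, and this depth is at most the stated $k$. Now apply Corollary~\ref{cor:lf}.
\end{proof}

\section{Simplicity}\label{sec:simple}

An action is \emph{geometrically dense} if it preserves no proper subtree and no end. For $\U(\Delta)$, this can be read from $\Gamma$ and the sizes of the sets $X_a$ by \cite[Theorem~1.4]{RS}. In this section we show how to read off simplicity as well.

A \textbf{normal system} in $\Delta$ consists of subgroups $J(v)\trianglelefteq G(v)$ and $J_a=J_{\ol a}\trianglelefteq Q_a$ such that
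\[
J(v)\cap G(v)_{[y]}=\rho_y\inv(J_a)\qquad\text{whenever }o(a)=v\text{ and }y\in Y_a.
\]
Let $\Grig$ be the subgroup of $G$ generated by all the $R_b$. The first assertion below is proved by Tits' commutator argument \cite{Tits}; compare \cite[Theorem~7.3]{BEW} and \cite[Theorem~2.4]{MV}.

\begin{thm}\label{thm:simple}
Let $\Delta$ be a complete tight diagram such that $G=\U(\Delta)$ is geometrically dense and some $G(v)$ does not act freely on $Y_v$. Then $\Grig$ is nontrivial and abstractly simple. Moreover, $G$ is abstractly simple if and only if $\Gamma$ is a tree and every normal system has $J(v)=G(v)$ for all $v$.
\end{thm}

\begin{proof}
A nontrivial point stabiliser in $G(v)$ lifts to a nontrivial subgroup of some $\ker q_b=N_b$, so $\Grig\ne1$. In particular, $T$ is not a vertex, an edge or a line. By geometric density it has no leaves, so it has at least three ends. We use two facts about a geometrically dense group on such a tree \cite[Lemmas~2.3 and~2.12]{RS}. It can move any half-tree inside any other, and each of its nontrivial normal subgroups is geometrically dense and contains a translation.

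Let $1\ne M\trianglelefteq\Grig$, and let $r\in R_b$. Applying the second fact twice, $M$ is geometrically dense and contains a translation. The axis of this translation misses some half-tree. So by the first fact, some conjugate $h\in M$ has an axis that misses $T_b$. The half-trees $h^nT_b$, for $n\in\Zb$, are pairwise disjoint. Since $G$ is closed, the product $f=\prod_{n\ge0}h^nrh^{-n}$ lies in $G$. It fixes $h\inv T_b$ pointwise, so $f\in\Grig$. Then $r=fhf\inv h\inv\in M$. Hence $M=\Grig$, and $\Grig$ is simple.

It follows that $G$ is simple if and only if $G=\Grig$. A group is generated by vertex stabilisers if and only if its quotient graph is a tree \cite[I.5.4]{Serre}. So we may assume that $\Gamma$ is a tree and that all $\eps_b=1$.

Put $J(\pi(u))=\sigma_u(\Grig\cap G_u)$ and $J_{\pi(b)}=q_b(\Grig\cap G_b)$. Since $\Grig$ is normal and contains every $\ker q_b$, this is a well-defined normal system. We also have $\ker\sigma_u\le\Grig$. So if $J(v)=G(v)$ for all $v$, then $\Grig$ contains all vertex stabilisers and equals $G$.

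Conversely, suppose that some normal system has $J(v)\ne G(v)$ for some $v$. Lift $\Gamma$ to a subtree $\Gamma^*$ of $T$. Then $G$ is the tree product of the stabilisers along $\Gamma^*$ \cite[I.4.5]{Serre}. For an arc $b$ of $\Gamma^*$ over $a$, the map $\rho_{\Lc(b)}$ identifies $Q_a/J_a$ with a subgroup of $G(o(a))/J(o(a))$. This defines a tree of groups, whose tree product is nontrivial because the vertex groups embed in it. By \eqref{eq:stab}, the maps $\sigma_u$ induce a surjection from $G$ onto this tree product. Its kernel contains $N_b$ for each arc $b$ of $\Gamma^*$, and hence contains $\Grig$. So $G\ne\Grig$.
\end{proof}

\section{Examples}\label{sec:examples}

We first construct some diagrams of depth $2$. We then give examples showing the need for the completeness conditions, and prove Theorem~\ref{thm:nonborel}.

\subsection{Coupling prescribed local actions}

Start with a local action diagram in the sense of \cite{RS}, with finite colour sets and finite vertex degrees. For each edge, choose a group $Q_a$, and for each of its arcs choose a surjection from the corresponding point stabiliser onto $Q_a$. If $a=\ol a$, also choose $\tQ_a$. Let $Y_a$ be the coset space of the kernel of the surjection. Each $G(v)$ is faithful on $X_v$, so the diagram is proper and $Z^1$ is trivial. Thus every choice gives a $2$-local action diagram, with nothing further to check.

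\begin{ex}
Let $\Gamma$ be one vertex with one loop $a=\ol a$, and let the local action be $\Sym(d)$ with $d\ge3$. Take the sign map $\Sym(d-1)\to Q_a=C_2$. The choices $\tQ_a=C_2\times C_2$ and $\tQ_a=C_4$ give two nonconjugate arc-transitive $\PP{2}$-closed groups on the $d$-regular tree. In the second group, the homomorphism $\kappa$ from the proof of Theorem~\ref{thm:recover} sends every inversion to an element of order $4$. So that group has no inversion of order $2$; compare \cite{HLW}.
\end{ex}

\begin{ex}
Let $p\ge5$ be prime, and let $B$ be the upper triangular subgroup of $H=\mathrm{PSL}_2(p)$. Let $m>1$ divide $(p-1)/2$, and fix a surjection $\chi\colon B\to\Zb/m\Zb$. Let $\Gamma$ be a single edge with local action $H$ on $H/B$ at both ends. For a unit $\lambda$ modulo $m$, use the surjection $\chi$ at one end and $\lambda\chi$ at the other.

The universal group $G_{m,\lambda}$ is $\PP{2}$-closed and geometrically dense on the $(p+1)$-regular tree. In a normal system, each $J(v)$ contains $\ker\chi\ne1$, so $J(v)=H$. By Theorem~\ref{thm:simple}, $G_{m,\lambda}$ is simple. It is also nondiscrete and compactly generated.

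Every automorphism of $H$ preserving $B$ comes from the upper triangular subgroup of $\mathrm{PGL}_2(p)$, and so preserves $\chi$. An isomorphism between two such diagrams therefore preserves $\lambda$ if it fixes the two vertices, and inverts $\lambda$ if it swaps them. Hence $G_{m,\lambda}$ and $G_{m',\lambda'}$ are conjugate if and only if $m=m'$ and $\lambda'=\lambda^{\pm1}$. All these groups have the same local action diagram in the sense of \cite{RS}.
\end{ex}

\subsection{Complete diagrams with incomplete vertex groups}

On uncountable trees, a closed action can have a vertex group that is not complete.

\begin{ex}\label{ex:incomplete}
There is a complete Hausdorff vector space $D$ over $\mathbb F_2$, with a base of open subspaces, having a closed subspace $N$ such that $D/N$ is incomplete; see \cite{Pos}. Let $\Omega$ be the disjoint union of the quotients of $D$ by its open subspaces. Then $D$ acts on $\Omega$ as a closed permutation group. Take a path with three vertices, and attach a copy of $\Omega$ as leaves at each end. The group $G=\{(x,x')\in D\times D : x-x'\in N\}$ acts on this tree as a closed group. Both edges of the path have $N_b=N\times N$. So the vertex group at the middle vertex, in its canonical topology, is the incomplete group $D/N$.
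\end{ex}

\subsection{Property $\PP{k}$ without $\PP{k}$-closedness}\label{sec:nonborel}

\begin{proof}[Proof of Theorem~\ref{thm:nonborel}]
Let $V_n$ be the countable group of finitely supported functions $\Nb^n\to\mathbb F_2$. Put $C=\bigoplus_{n\ge0}V_n$ and $D=\prod_{n\ge0}V_n$, and regard their elements as functions on the set $\Nb^{<\Nb}$ of finite sequences. The group $D$ acts by translation on $\Omega=\bigsqcup_nV_n$ as a closed permutation group, in which $C$ is dense.

Let $\Sigma\subseteq\Nb^{<\Nb}$ be closed under taking prefixes. Define a continuous homomorphism $\delta_\Sigma\colon D\to D$ by
\[
(\delta_\Sigma x)(s)=\begin{cases}x(s)+\sum_{i\in\Nb}x(s^\frown i)& s\in\Sigma,\\ x(s)& s\notin\Sigma.\end{cases}
\]
If $\delta_\Sigma x=0$ and $x(s)=1$, then $s\in\Sigma$ and $x(s^\frown i)=1$ for some $i$. Conversely, the indicator function of an infinite branch of $\Sigma$ lies in the kernel. So $\delta_\Sigma$ is always injective on $C$, and it is injective on $D$ if and only if $\Sigma$ has no infinite branch.

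Let $T$ be a path $v_0,\dots,v_{2k-1}$ with three sets of leaves attached: a copy of $C$ at $v_0$, a copy of $\Omega$ at $v_1$, and another copy of $\Omega$ at $v_{2k-1}$. Then $C\times D\times D$ acts on $T$, with $C$ acting regularly on the first set of leaves. Put
\[
G_\Sigma=\{(x,\delta_\Sigma x,x) : x\in C\}.
\]
This group is discrete, and it acts faithfully on each of the three sets of leaves. The $(k-1)$-neighbourhood of any edge contains one of these sets. Indeed, for a leaf edge it contains the set to which that leaf belongs. For the edge $\{v_i,v_{i+1}\}$, it contains the leaves at $v_0$ if $i=0$, those at $v_1$ if $1\le i\le k-1$, and those at $v_{2k-1}$ if $i\ge k$. So all the groups $A_b(k)$ are trivial, and $G_\Sigma$ has property $\PP{k}$.

The ball $B_k(v_0)$ contains the first two sets of leaves, and $B_k(v_k)$ contains the last two. No ball of radius $k$ meets both the first set and the last. So the $\PP{k}$-closure consists of the triples $(x,x',x'')$ for which $(x,x')$ and $(x',x'')$ lie in the closures of the corresponding projections of $G_\Sigma$. These conditions say that $x\in C$, $x''\in D$ and $\delta_\Sigma x=x'=\delta_\Sigma x''$. Therefore
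\[
G_\Sigma^{\PP{k}}=\{(x,\delta_\Sigma x,x+z) : x\in C,\ z\in\ker\delta_\Sigma\}.
\]
Thus $G_\Sigma$ is $\PP{k}$-closed if and only if $\Sigma$ has no infinite branch. This proves the first assertion.

For each $x\in C$, the map $\Sigma\mapsto\delta_\Sigma x$ is continuous. So for each open $O\subseteq\Aut(T)$, the set of $\Sigma$ with $G_\Sigma\cap O\ne\emptyset$ is open. Hence $\Sigma\mapsto G_\Sigma$ is Borel for the Effros structure. The set of $\Sigma$ with no infinite branch is not analytic \cite[\S27.A]{Kechris}, so neither is the set of $\PP{k}$-closed subgroups. Finally, the set of conjugates of the members of a Borel parametrised family of closed subgroups is analytic. This gives the last assertion.
\end{proof}

In this construction the group induced on $B_k(v_k)$ is never closed, since $C\ne D$. So for $k\ge2$, a $\PP{k}$-closed group need not act on its $k$-balls by closed groups, in contrast to the case $k=1$.

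\section{Questions}\label{sec:questions}

Corollary~\ref{cor:lf} reduces the enumeration of $\PP{k}$-closed actions to a problem about finite groups.

\begin{que}
For fixed $d\ge3$, how does the number of conjugacy classes of vertex-transitive $\PP{k}$-closed groups on the $d$-regular tree grow with $k$?
\end{que}

The groups in the proof of Theorem~\ref{thm:nonborel} have bounded orbits.

\begin{que}
Is there a geometrically dense closed action with property $\PP{k}$ that is not $\PP{k}$-closed?
\end{que}

\end{document}
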